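\documentclass[11pt, reqno]{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\ol}{\overline}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[Counting the steps of the gradient walk]{Counting the steps of the gradient walk}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Luiro and Parviainen proved that the value of the gradient walk approximates a $p$-harmonic function uniformly, and with an explicit rate, whatever the zero set of the gradient is. We give a short proof by counting the two kinds of steps of the walk separately. Only second derivatives are used. Their results for finitely many zeros, including the diffusion representation, follow from a cutoff and a similar computation.
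\end{abstract}

\maketitle

\section{Introduction}

Peres and Sheffield \cite{PS} obtained solutions of the $p$-Laplace equation
\[
\operatorname{div}(\abs{\nabla u}^{p-2}\nabla u)=0
\]
as limits of values of tug-of-war games with noise; for $p=\infty$ see \cite{PSSW}. They begin with a solution whose gradient does not vanish, in which case pulling along the gradient is almost optimal. When both players do so, such a game becomes a Markov chain, which Luiro and Parviainen \cite{LP} call the gradient walk.

At a zero of the gradient there is no direction to pull in, and the second derivatives may be unbounded nearby. A closely related mean value formula can even fail at such a point \cite{ACP}. In \cite{LP}, the walk is therefore moved radially outwards wherever $\abs{\nabla u}$ is below a threshold $\eta$. The main results of that paper say that for any $C>1$ the value of the walk is within $C\eta$ of $u$ once the step size $\eps$ is small, both for a fixed $\eta$ and for $\eta$ equal to a suitable power of $\eps$. We prove these results in full as Theorems \ref{thm:main} (fixed threshold) and \ref{thm:rate} (explicit rate).

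The proof is a count. Before leaving the unit ball, the walk takes on average at most $(1+\eps)/\eps$ radial steps, and each of them changes $u$ by at most about $\eps\eta$. It takes $O(\eps^{-2})$ other steps, and each of them changes the mean of $u$ by $o(\eta\eps^2)$. The total is at most $(1+o(1))\eta$.

The only earlier proof known to us is the one in \cite{LP}. It is a comparison argument at an almost maximum point, in which a single cone has to absorb the errors of both kinds of steps. For this it needs a quantitative lower bound for the drift of the cone \cite[Proposition 2.1]{LP}, and for the rate also a $C^{3,\alpha}$ estimate \cite[Theorem 3.2]{LP}. We need neither of these, nor the comparison argument. The cone only counts the radial steps, where its drift is exactly $\eps$, and the basic Schauder estimate for second derivatives is enough for the rate.

Several of the ideas are borrowed. Summing one step errors up to an exit time of order $\eps^{-2}$ is the method of \cite[Theorem 2.4]{PS} and \cite[Theorem 4.1]{MPR12} for a nonvanishing gradient, and a remark after \cite[Theorem 3.1]{LP} mentions, without details, that this method could also be used here. In the nonvanishing case, Lewicka \cite[Theorem 3.4]{Le} absorbs the Taylor error into a smooth power of $\abs{x}$. The function $\abs{x}$, and the rescaling to a ball where the gradient is almost constant, come from \cite{LP}. What we add is the separate count of the radial steps and the reduction to second derivatives.

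If the gradient has only finitely many zeros, \cite{LP} also gives a diffusion representation of $u$, and convergence of a walk without radial steps. We derive both from one cutoff construction in Theorems \ref{thm:diffusion} and \ref{thm:finite}. That part is not used for the main results.

\subsection{Background}
Write $A:M=\tr(AM)$ for symmetric matrices, and let
\[
a(\xi)=I+(p-2)\frac{\xi\otimes\xi}{\abs{\xi}^2},\qquad \xi\in\R^n\setminus\{0\}.
\]
Where $u$ is smooth and $\nabla u\neq0$, the $p$-Laplace equation is equivalent to
\begin{equation}\label{eq:pde}
a(\nabla u):D^2u=0.
\end{equation}
Let $2\le p<\infty$, $\beta=(n+2)/(n+p)$ and $\nu=\nabla u(x)/\abs{\nabla u(x)}$. A \emph{gradient step} from $x$ has the distribution
\[
\mu_{x,1}=\beta\,\mathcal L_{B(x,\eps)}+\frac{1-\beta}{2}\big(\delta_{x+\eps\nu}+\delta_{x-\eps\nu}\big),
\]
where $\mathcal L_{B(x,\eps)}$ is the uniform probability measure on $B(x,\eps)$. Its increment is symmetric, has length at most $\eps$, and has the covariance matrix
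\begin{equation}\label{eq:cov}
\frac{\beta\eps^2}{n+2}I+(1-\beta)\eps^2\,\nu\otimes\nu=\frac{\eps^2}{n+p}\,a(\nabla u(x)).
\end{equation}
For a function $\vp$ that is $C^2$ near $\ol B(x,\eps)$ put, using the operator norm,
\[
\omega_\vp(x,\eps)=\sup_{\abs{y}\le\eps}\norm{D^2\vp(x+y)-D^2\vp(x)}.
\]
Integrating the second order Taylor formula, we get
\begin{equation}\label{eq:taylor}
\abs{\int\vp\,d\mu_{x,1}-\vp(x)-\frac{\eps^2}{2(n+p)}\,a(\nabla u(x)):D^2\vp(x)}\le\frac{\eps^2}{2}\,\omega_\vp(x,\eps).
\end{equation}
For $\vp=u$ the second order term vanishes by \eqref{eq:pde}, and what remains is a version of the asymptotic mean value formula of \cite{MPR10}. Formulas \eqref{eq:cov} and \eqref{eq:taylor} also hold for a \emph{uniform step} $\mathcal L_{B(x,\eps)}$, with $p$ replaced by $2$ and $a(\nabla u(x))$ by $I$.

\section{Preliminaries}

Throughout, $n\ge2$, $B=B(0,1)\subset\R^n$, and $u$ is $p$-harmonic in $B(0,1+\gamma)$ for some $\gamma>0$. Steps have size $0<\eps\le\gamma/2$, and $2\le p<\infty$ unless stated otherwise.

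As in \cite{LP}, we rely on two classical facts, valid for $1<p<\infty$; see \cite{DiB,To} and the summary in \cite[Section 1.4]{PS}. First, $u$ is smooth and satisfies \eqref{eq:pde} in the open set $\{\nabla u\ne0\}$. Second, $\nabla u$ is locally H\"older continuous with an exponent $\alpha=\alpha(n,p)\in(0,1)$. We fix $H>0$ such that
\begin{equation}\label{eq:holder}
\abs{\nabla u(x)-\nabla u(y)}\le H\abs{x-y}^\alpha\qquad\text{for }x,y\in\ol B(0,1+\gamma/2).
\end{equation}

A \emph{radial step} from $x$ has the distribution
\[
\mu_{x,2}=\delta_{x+\eps x/\abs{x}}\quad\text{if }x\ne0,\qquad \mu_{0,2}=\delta_{\eps e_1}.
\]
Consider a Markov chain $x_0,x_1,\ldots$ whose transition probability $\mu_x$ at each $x\in B$ is a gradient, a uniform or a radial step. We stop it at the first index $\tau$ with $x_\tau\notin B$, so that $\abs{x_k}\le1+\eps$ for $k\le\tau$. The value of the chain and the mean change of a function in one step are denoted by
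\[
u_\eps(x)=\E^x[u(x_\tau)],\qquad \D\vp(x)=\int\vp\,d\mu_x-\vp(x).
\]
The next proposition is Dynkin's formula with the usual bound for the exit time.

\begin{proposition}\label{prop:dynkin}
For every $x\in B$ we have $\E^x[\tau]\le2(1+\eps)^2\eps^{-2}$, and
\begin{equation}\label{eq:dynkin}
\E^x[\vp(x_\tau)]-\vp(x)=\E^x\Big[\sum_{k<\tau}\D\vp(x_k)\Big]
\end{equation}
for every continuous $\vp$ on $\ol B(0,1+\eps)$.
\end{proposition}

\begin{proof}
The event $\{k<\tau\}$ is determined by $x_0,\ldots,x_k$. Conditioning each increment $\vp(x_{k+1})-\vp(x_k)$ on these points and summing gives \eqref{eq:dynkin} with $\tau\wedge m$ in place of $\tau$, for every $m\in\mathbb N$.

Take $\vp(x)=\abs{x}^2$. For a radial step $\D\vp\ge\eps^2$. For the other steps, $\D\vp$ is the trace of the covariance matrix, which is at least $n\eps^2/(n+2)\ge\eps^2/2$ by \eqref{eq:cov}. Hence $\frac{\eps^2}{2}\E^x[\tau\wedge m]\le(1+\eps)^2$, and the bound for $\E^x[\tau]$ follows as $m\to\infty$. Now $\tau$ is integrable, so dominated convergence gives \eqref{eq:dynkin}.
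\end{proof}

\section{Separate counting of steps}

Given $\eta>0$, the gradient walk of \cite{LP} is the chain with
\begin{equation}\label{eq:walk}
\mu_x=\begin{cases}
\mu_{x,1},&\text{if }\abs{\nabla u(x)}\ge\eta,\\
\mu_{x,2},&\text{if }\abs{\nabla u(x)}<\eta.
\end{cases}
\end{equation}
Let $G=\{x\in B:\abs{\nabla u(x)}\ge\eta\}$, and let
\[
\sigma=\eps^{-2}\sup_{G}\abs{\D u}
\]
be the normalized error of the gradient steps, with $\sigma=0$ if $G$ is empty. By \eqref{eq:pde} and \eqref{eq:taylor},
\begin{equation}\label{eq:sigma}
\sigma\le\frac12\sup_{x\in G}\omega_u(x,\eps),
\end{equation}
provided that $\nabla u\ne0$ in $\ol B(x,\eps)$ for all $x\in G$. Both main results come from the following estimate.

\begin{proposition}\label{prop:count}
The value of the walk \eqref{eq:walk} satisfies
\begin{equation}\label{eq:count}
\norm{u_\eps-u}_{L^\infty(B)}\le(1+\eps)(\eta+H\eps^\alpha)+2(1+\eps)^2\sigma.
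\end{equation}
\end{proposition}

\begin{proof}
Let $N$ be the number of indices $k<\tau$ with $x_k\notin G$, that is, the number of radial steps. Apply \eqref{eq:dynkin} to $\vp(x)=\abs{x}$. In $B\setminus G$ we have $\D\vp=\eps$. In $G$ we have $\D\vp\ge0$, because the step is symmetric and $\abs{x+y}+\abs{x-y}\ge2\abs{x}$. Therefore
\[
\eps\,\E^x[N]\le\E^x\big[\abs{x_\tau}\big]\le1+\eps.
\]
Next apply \eqref{eq:dynkin} to $u$. In $B\setminus G$ we have $\abs{\D u}\le\eps(\eta+H\eps^\alpha)$ by \eqref{eq:holder} and the mean value theorem, and in $G$ we have $\abs{\D u}\le\sigma\eps^2$. Thus
\[
\abs{u_\eps(x)-u(x)}\le\eps(\eta+H\eps^\alpha)\,\E^x[N]+\sigma\eps^2\,\E^x[\tau].
\]
Inserting the bounds for $\E^x[N]$ and $\E^x[\tau]$ gives the claim.
\end{proof}

The first main result is \cite[Theorem 3.1]{LP}.

\begin{theorem}\label{thm:main}
Let $u$ be $p$-harmonic in $B(0,1+\gamma)$, $2\le p<\infty$, fix $\eta>0$, and let $u_\eps$ be the value of the walk \eqref{eq:walk}. For every $C>1$ there is $\eps_0>0$ such that
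\[
\norm{u_\eps-u}_{L^\infty(B)}\le C\eta\qquad\text{whenever }0<\eps<\eps_0.
\]
\end{theorem}

\begin{proof}
The set $\ol G$ is a compact subset of $\{\nabla u\ne0\}$, so $D^2u$ is uniformly continuous in a neighborhood of it. By \eqref{eq:sigma}, $\sigma\to0$ as $\eps\to0$, and the right hand side of \eqref{eq:count} tends to $\eta$.
\end{proof}

No constant $C<1$ would do. If $u(x)=t\,x\cdot e_1$ with $0<t<\eta$, then the walk from the origin runs straight along $e_1$, and $u_\eps(0)-u(0)\ge t$.

\subsection{Convergence rate}
When $\eta$ tends to zero with $\eps$, we have to show that $\sigma=o(\eta)$. For this we use the interior Schauder estimate for linear equations \cite[Corollary 6.3]{GT} in the following form. Let $0<\theta<1$, and let $v$ be a bounded smooth solution of $A(y):D^2v=0$ in $B(0,R)$, where $A$ is symmetric, $A\ge I$ and $\norm{A}_{C^\theta(B(0,R))}\le M$. Then
\begin{equation}\label{eq:schauder}
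\norm{D^2v}_{C^\theta(B(0,R/2))}\le K(n,\theta,R,M)\sup_{B(0,R)}\abs{v}.
\end{equation}
Here the $C^\theta$ norm is the sum of the supremum norm and the H\"older seminorm. The second main result is \cite[Theorem 3.3]{LP}.

\begin{theorem}\label{thm:rate}
Let $u$ be $p$-harmonic in $B(0,1+\gamma)$, $2\le p<\infty$, fix $\alpha'<\alpha/2$, and let $u_\eps$ be the value of the walk \eqref{eq:walk} with $\eta=\eps^{\alpha'}$. For every $C>1$ there is $\eps_0>0$ such that
\[
\norm{u_\eps-u}_{L^\infty(B)}\le C\eps^{\alpha'}\qquad\text{whenever }0<\eps<\eps_0.
\]
\end{theorem}

\begin{proof}
Choose $\theta\in(0,1)$ with $\alpha'<\alpha\theta/2$, and put $r=\eps^{\theta/2}$. For small $\eps$ we have $4\eps<r\le\gamma/2$ and $Hr^\alpha\le\eta/2$. Given $x\in G$, let $q=\nabla u(x)/\eta$ and
\[
v(y)=\frac{u(x+ry)-u(x)}{\eta r}-q\cdot y,\qquad y\in B.
\]
Since $v(0)=0$ and $\nabla v(0)=0$, it follows from \eqref{eq:holder} that $\abs{v}$, $\abs{\nabla v}$ and the $\alpha$-H\"older seminorm of $\nabla v$ are at most $1/2$ in $B$. Thus $\nabla u(x+ry)/\eta=q+\nabla v(y)$ stays in the ball $\ol B(q,1/2)$. As $\abs{q}\ge1$ and $a$ is homogeneous of degree zero, $a$ is Lipschitz in this ball with a constant depending only on $n$ and $p$. Moreover $v$ is smooth, and \eqref{eq:pde} reads
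\[
A(y):D^2v=0,\qquad A=a(q+\nabla v)\ge I.
\]

We apply \eqref{eq:schauder} twice, with all bounds depending only on $n,p,\alpha,\theta$. The matrix $A$ is bounded in $C^\alpha(B)$, so $D^2v$ is bounded in $B(0,1/2)$. Then $A$ is Lipschitz there, hence bounded in $C^\theta(B(0,1/2))$, and so $\norm{D^2v}_{C^\theta(B(0,1/4))}\le K$. Scaling back and using $\eps^\theta=r^2$, we obtain
\[
\omega_u(x,\eps)=\frac{\eta}{r}\,\omega_v(0,\eps/r)\le K\frac{\eta}{r}\Big(\frac{\eps}{r}\Big)^\theta=K\eta\,r^{1-\theta}.
\]
Hence $\sigma=o(\eta)$ by \eqref{eq:sigma}. Also $\eps^\alpha=o(\eta)$, so the right hand side of \eqref{eq:count} is $(1+o(1))\eta$.
\end{proof}

If higher derivatives are allowed, the same proof gives the theorem in the larger range $\alpha'<2\alpha/3$. Choose $s\in(0,2/3)$ with $\alpha'<\alpha s$, and take $r=\eps^s$. Estimate \eqref{eq:schauder} remains true with $C^{k,\theta}$ in place of $C^\theta$ in both the hypothesis and the conclusion, the constant then depending also on $k$; see \cite[Section 6.4 and Problem 6.1]{GT}. All derivatives of $a$ are bounded in $\{\abs{\xi}\ge1/2\}$, so using this estimate for $\theta=\alpha$ and $k=0,1,2$ in turn bounds $D^4v$ in $B(0,1/8)$. For small $\eps$ this means that $\abs{D^4u}\le K\eta r^{-3}$ in $\ol B(x,\eps)$. The third order Taylor term integrates to zero against a symmetric step, and therefore $\sigma\le K\eta r^{-3}\eps^2=K\eta\eps^{2-3s}=o(\eta)$.

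\section{Flattening at the zeros of the gradient}

In this section we assume that $\nabla u\ne0$ outside a finite set $Z\subset B$. We replace $u$ near $Z$ by affine functions, using a cutoff as in the classical removal of singularities. The resulting error is controlled by a smoothed distance function, familiar from proofs of Tanaka's formula.

Let $1<p<\infty$ and $L\vp=A(x):D^2\vp$. Here $A$ is any field of symmetric matrices on $B$ such that $\Lambda^{-1}I\le A\le\Lambda I$ for some $\Lambda\ge1$, and such that $A(x)$ is a multiple of $a(\nabla u(x))$ for $x\notin Z$. In particular, $Lu=0$ in $B\setminus Z$.

\begin{proposition}\label{prop:flat}
For every $\delta>0$ there are smooth functions $w$ and $\psi$ on $B(0,1+\gamma)$ with $\abs{w-u}\le\delta$ and $0\le\psi\le\delta$, such that $\abs{Lw}\le L\psi$ in $B$.
\end{proposition}

\begin{proof}
Let $r$ be so small that the balls $B(z,r)$, $z\in Z$, are disjoint and contained in $B$. Take cutoff functions $\chi_z\in C_0^\infty(B(z,r))$, equal to $1$ near $z$, with $\abs{\chi_z}+r\abs{\nabla\chi_z}+r^2\norm{D^2\chi_z}\le K(n)$. Set
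\[
h_z(x)=u(x)-u(z)-\nabla u(z)\cdot(x-z),\qquad w=u-\sum_{z\in Z}\chi_zh_z.
\]
Then $w$ is affine near each point of $Z$, and hence smooth. We have $Lw=0$ on $Z$ and outside the balls. In $B(z,r)\setminus\{z\}$ we have $Lu=Lh_z=0$, while $\abs{h_z}\le Hr^{1+\alpha}$ and $\abs{\nabla h_z}\le Hr^\alpha$ by \eqref{eq:holder}. Thus
\[
\abs{Lw}=\abs{2A\nabla\chi_z\cdot\nabla h_z+h_zL\chi_z}\le K_1r^{\alpha-1}
\]
there, with $K_1$ independent of $r$.

The function $\rho_z(x)=(r^2+\abs{x-z}^2)^{1/2}$ satisfies $D^2\rho_z\ge r^2\rho_z^{-3}I$. Hence $L\rho_z\ge0$ in $B$, and $L\rho_z\ge1/(2\Lambda r)$ in $B(z,r)$. It follows that $\psi=2\Lambda K_1r^\alpha\sum_{z\in Z}\rho_z$ satisfies $\abs{Lw}\le L\psi$. Both $w-u$ and $\psi$ tend to zero uniformly as $r\to0$.
\end{proof}

\subsection{Continuous time}
Take $A=\frac12a(\nabla u)$ outside $Z$ and $A=\frac12I$ on $Z$. Let $X$ be a continuous process starting at $x\in B$, with exit time $\tau$ from $B$, such that
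\begin{equation}\label{eq:mart}
\vp(X(t\wedge\tau))-\vp(x)-\int_0^{t\wedge\tau}L\vp(X(s))\,ds
\end{equation}
is a martingale for every $\vp\in C^2(B(0,1+\gamma))$. References for the existence of such processes are given in \cite[Section 4.1]{LP}. The next theorem applies to any of them, and it contains \cite[Theorem 4.1]{LP}, where $Z$ is a single point.

\begin{theorem}\label{thm:diffusion}
Let $u$ be $p$-harmonic in $B(0,1+\gamma)$, $1<p<\infty$, with $\nabla u\ne0$ outside a finite set $Z\subset B$. Then $\tau$ is integrable and $\E^x[u(X(\tau))]=u(x)$.
\end{theorem}

\begin{proof}
Taking $\vp(x)=\abs{x}^2$ in \eqref{eq:mart} gives $\E^x[t\wedge\tau]\le\Lambda/(2n)$ for all $t$. So $\tau$ is integrable, and we may let $t\to\infty$ in the expectation of \eqref{eq:mart}. With $w$ and $\psi$ from Proposition \ref{prop:flat},
\[
\abs{\E^x[w(X(\tau))]-w(x)}\le\E^x\Big[\int_0^\tau L\psi(X(s))\,ds\Big]=\E^x[\psi(X(\tau))]-\psi(x)\le\delta.
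\]
Hence $\abs{\E^x[u(X(\tau))]-u(x)}\le3\delta$ for every $\delta>0$.
\end{proof}

\subsection{Discrete time}
Finally, let $u_\eps$ be the value of the chain that takes a gradient step where $\nabla u\ne0$ and a uniform step where $\nabla u=0$. The following is \cite[Theorem 4.2]{LP}.

\begin{theorem}\label{thm:finite}
Let $u$ be $p$-harmonic in $B(0,1+\gamma)$, $2\le p<\infty$, with $\nabla u\ne0$ outside a finite set $Z\subset B$. Then $u_\eps\to u$ uniformly in $B$ as $\eps\to0$.
\end{theorem}

\begin{proof}
Let $2\eps^2A(x)$ be the covariance matrix of the step from $x$. By \eqref{eq:cov}, $A$ does not depend on $\eps$ and satisfies the assumptions of this section. Fix $\delta>0$, and take $w$ and $\psi$ from Proposition \ref{prop:flat}. By \eqref{eq:taylor}, $\D\vp=\eps^2L\vp+o(\eps^2)$ uniformly in $B$ for $\vp=w$ and $\vp=\psi$. Consequently $\abs{\D w}\le\D\psi+o(\eps^2)$, and Proposition \ref{prop:dynkin} gives
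\[
\abs{\E^x[w(x_\tau)]-w(x)}\le\E^x[\psi(x_\tau)]-\psi(x)+o(\eps^2)\,\E^x[\tau]\le\delta+o(1)
\]
uniformly in $x$. Therefore $\limsup_{\eps\to0}\norm{u_\eps-u}_{L^\infty(B)}\le3\delta$ for every $\delta>0$.
\end{proof}

\end{document}
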